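# The Harmonic Limit of the Energy Landscape in 3-Dimensional Heisenberg Spin Glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the three-dimensional Heisenberg spin glass suggest that the energy of an equilibrium state is that of its inherent structure plus harmonic vibrations, with a remainder of at most 12%. We prove that this description becomes exact at low temperature. The result holds in the thermodynamic limit, for Gaussian couplings, and needs no assumption on the ground states.

The energy per spin is $e_0+T+o(T)$, where $e_0$ is the ground-state energy, and the entropy per spin is $\log T+\mathrm{const}+o(1)$. Checkerboard Gauss-Seidel and Successive Over Relaxation quenches, started from equilibrium, reach the energy $e_0+o(T)$ for every value of the relaxation parameter. Hence the anharmonic energy is $o(T)$. A central step is to show that the ground states reached as $T\to0$ are nowhere coplanar.

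## Introduction

The theory of supercooled liquids often describes a thermal configuration as a local minimum of the energy, its *inherent structure*, dressed with vibrations [1]. Baity-Jesi [2] tested this description on the Heisenberg Edwards-Anderson (EA) model, in support of an analogy between spin and structural glasses. With energies normalized per bond, he wrote

$$e(T)=e^{(IS)}(T)+T/3+e^{(anh)}(T).$$

For $0.19\le T\le0.5$ he found that the last term is at most 12% of $T/3$. He also found that $e^{(IS)}$ depends on the minimization routine, and that this dependence weakens on cooling.

These observations raise the question of whether the harmonic description has a limit in which it is exact. Laplace's method at fixed size does not answer it, because the thermodynamic limit must come first. An infinite system may have a finite fraction of nearly flat directions. It may also climb to higher minima in order to gain vibrational entropy. Either effect can change the energy at order $T$, and the first one does so in some frustrated magnets.

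We show that neither effect occurs in the model of [2]. The results concern two aspects of the landscape.

1. **Equilibrium** (Theorem 2). Equipartition holds in the thermodynamic limit. The constant term of the entropy is finite and is given by the determinant of the ground-state Hessian.
2. **Inherent structures** (Theorem 3). The quenches of [2], run in checkerboard order, remove the thermal energy up to $o(T)$. In the normalization above,
$$\frac{e(T)-e^{(IS)}(T)}{T/3}\longrightarrow1\qquad(T\to0),$$
and any two of these routines give the same $e^{(IS)}$ up to $o(T)$.

Both results rest on a geometric property of the ground states (Theorem 1).

## 1. A brief summary on the model

### 1.1 Hamiltonian and observables

Unit vectors $s_x\in\mathbb R^3$ occupy the sites of a periodic cubic lattice of even side $L$, and $N=L^3$. The Hamiltonian is

$$H=-\sum_{\langle xy\rangle}J_{xy}\,s_x\cdot s_y ,$$

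with independent standard Gaussian couplings. We write $\langle\cdot\rangle$ for the thermal average at $\beta=1/T\geq1$, $[\cdot]$ for the disorder average, and $\mathbb E$ for both together. The partition function $Z$ is defined with the area measure on the sphere. Constants $C$ may change from line to line, and subscripts show what they depend on.

From now on energies are **per spin**, so the $T/3$ of [2] becomes $T$. Set

$$p_L=\frac{[\log Z]}N,\qquad e_L(T)=\frac{\mathbb EH}N,\qquad e_{0,L}=\frac{[\min H]}N .$$

The usual decomposition into cubes shows that $p_L$ and $e_{0,L}$ have limits $p$ and $e_0$, with errors at most $C\beta/L$ and $C/L$. Free boundary conditions give the same limits. We will study

$$\psi_L(\beta)=p_L(\beta)+\beta e_{0,L}+\log(\beta/2\pi),\qquad \psi=\lim_{L\to\infty}\psi_L .$$

The local quantities we need are

$$b_{xy}=s_x\cdot s_y,\quad h_x=\sum_yJ_{xy}s_y,\quad \Lambda_x=s_x\cdot h_x,\quad f_x=h_x-\Lambda_xs_x,\quad D_x=\sum_y|J_{xy}| .$$

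The Hessian in a set $B$, with the other spins fixed, is the following quadratic form on tangent vectors $\xi_x\perp s_x$:

$$\xi\cdot A_B\xi=\sum_{x\in B}\Lambda_x|\xi_x|^2-2\sum_{\langle xy\rangle\subset B}J_{xy}\,\xi_x\cdot\xi_y .$$

### 1.2 Ground states

A *ground-state law* is a translation-invariant law $\nu$ of $(J,s)$ on $\mathbb Z^3$ with two properties. The couplings are independent standard Gaussians, and almost surely no change of finitely many spins lowers the energy.

Under such a law $f_x=0$ and $A_B\ge0$. The mean energy per spin is $e_0$, because the energy in a large cube exceeds its minimum only by a surface term. For a cube $B$ of side $n$ we define the harmonic entropy

$$\sigma_n(\nu)=-\frac1{2n^3}\,\mathbb E_\nu\log\det A_B .$$

Since $\log\det A_B\le \operatorname{tr}A_B\le2\sum_{x\in B}D_x$, we have $-C\le\sigma_n(\nu)\le+\infty$.

A *cooling sequence* is a sequence of pairs $(\beta,L)$ with $\beta\to\infty$ and $\beta/L\to0$. **The words "as $T\to0$" will always mean along every cooling sequence.** This includes taking $L\to\infty$ first.

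Along a cooling sequence the equilibrium laws of $(J,s)$, extended periodically, are tight. We call their limit points *limit laws*. They are ground-state laws. Indeed, given the couplings and the spins outside a cube $B$, the probability of exceeding the minimum in $B$ by $\epsilon$ is $O(\beta^{|B|}e^{-\beta\epsilon})$, uniformly for bounded couplings.

### 1.3 Minimizing the energy

Let $\hat h_x=h_x/|h_x|$ and $s_x^{OR}=2(\hat h_x\cdot s_x)\hat h_x-s_x$. Successive Over Relaxation makes the replacement

$$s_x\ \longleftarrow\ \frac{\hat h_x+\lambda_xs_x^{OR}}{|\hat h_x+\lambda_xs_x^{OR}|}. \tag{1}$$

The two variants in [2] are $\lambda_x=\lambda$ and $\lambda_x=\lambda/|h_x|$, for a fixed $\lambda\ge0$. The case $\lambda=0$ is Gauss-Seidel. If (1) is undefined, the spin is left unchanged. The new spin lies on the arc from $\hat h_x$ to $s_x^{OR}$, so the energy never increases.

One sweep updates all the even sites and then all the odd ones. We call $e_L^{(t)}(T)$ the mean energy per spin after $t$ sweeps started from equilibrium. The inherent-structure energy is $e_L^{(IS)}=\lim_{t\to\infty}e_L^{(t)}$.

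## 2. Developments on the harmonic picture

**Spin glasses.** Harmonic modes of vector spin glasses have been studied numerically since Walker and Walstedt [3]. After [2], inherent structures were examined as a function of the number of spin components [4]. Their soft modes were studied in random fields [5] and on sparse graphs [6]. None of these works proves that the harmonic description is valid in infinite volume.

**Frustrated magnets.** Equipartition is not automatic. The low-temperature specific heat of the classical Heisenberg antiferromagnet is $11/12$ per spin on the kagome lattice [7] and $3/4$ on the pyrochlore lattice [8]. Bond disorder is expected to remove the zero modes responsible for this, and simulations support that expectation [9, 10].

**Rigorous results.** Low-temperature expansions are known for ferromagnetic XY and $O(N)$ models [11, 12]. Recent work describes the local structure of their low-temperature Gibbs states [13]. These proofs use ferromagnetism. We know of no earlier proof of equipartition for the Heisenberg EA model.

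**Borrowed ideas.** Bounding thermal variances by integrating over a coupling is standard [14], as are joint laws of disorder and spins [15]. Solving a lattice equation layer by layer is the mechanism behind the Craig-Simon bound on the density of states [16]. Section 4.1 is a rigorous form of constraint counting, in the spirit of [8]. The six-spin cluster of Appendix A.2 is based on the graph $F_3$ of [17].

## 3. Analytical Techniques

### 3.1 Thermal fluctuations

**Lemma 1.** *Let $\eta_x=h_x-\langle\Lambda_x\rangle s_x$. Then*

$$\langle|f_x|^2\rangle\le2TD_x,\qquad \mathbb E\,(1+J_{xy}^2)(b_{xy}-\langle b_{xy}\rangle)^2\le CT,\qquad \mathbb E|\eta_x|^2\le CT .$$

*Proof.* On the sphere of $s_x$, the function $-H$ has gradient $f_x$ and Laplacian $-2\Lambda_x$. Integration by parts gives $\langle|f_x|^2\rangle=2T\langle\Lambda_x\rangle\le 2TD_x$.

The thermal variance of $b_{xy}$ equals $T\,\partial\langle b_{xy}\rangle/\partial J_{xy}$, so its integral over $J_{xy}\in\mathbb R$ is at most $2T$. The second bound follows because $(1+j^2)e^{-j^2/2}$ is bounded.

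The third bound follows from $\eta_x=f_x+s_x\sum_yJ_{xy}(b_{xy}-\langle b_{xy}\rangle)$. ∎

### 3.2 Bounding the entropy

Let $\mathcal S$ denote entropy relative to the area measure, at fixed $J$. Order a set of spins, and assign to each a function $q_x(s_x)\ge0$ with integral at most one. This function may depend on $J$ and on the earlier spins. Positivity of relative entropy gives

$$\mathcal S\le-\sum_x\langle\log q_x\rangle . \tag{2}$$

We use two kinds of $q_x$. Note that $\langle\Lambda_x\rangle$ and $\langle b_{xy}\rangle$ depend only on $J$.

**Prediction from two layers.** Fix two consecutive horizontal layers, and put $\hat s=s$ on them. Above them, define vectors $\hat s_z$ recursively by

$$J_{xz}\hat s_z=\langle\Lambda_x\rangle\hat s_x-\sum_{y\sim x,\ y\ne z}J_{xy}\hat s_y,\qquad x=z-\hat e_3 .$$

Let $Y_z=\log(1+\sqrt\beta\,|s_z-\hat s_z|)$.

**Lemma 2.** *If $z$ lies at most $\ell\le L-2$ layers above the given ones, then $\mathbb EY_z^2\le C\ell^2$.*

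*Proof.* The true spins obey the same recursion with the extra term $\eta_x$. Thus $\theta=s-\hat s$ satisfies

$$|\theta_z|\le\kappa_z\Big(|\eta_x|+\sum_y|\theta_y|\Big),\qquad \kappa_z=\frac{1+D_x}{|J_{xz}|},$$

where $y$ runs over six sites lower than $z$. Iterating, we bound $|\theta_z|$ by at most $6^\ell$ terms of the form $\kappa_{z_1}\cdots\kappa_{z_j}|\eta_{z_j-\hat e_3}|$. Here $j\le\ell$ and the heights of the $z_i$ strictly decrease.

The factors $\kappa_{z_i}$ with even $i$ depend on disjoint sets of couplings, and so do those with odd $i$. Also $[\kappa_z^{1/2}]<\infty$. Hölder's inequality, Lemma 1 and the subadditivity of $u\mapsto u^{1/6}$ give $\mathbb E(\sqrt\beta|\theta_z|)^{1/6}\le C^\ell$. Hence $\mathbb Ee^{Y_z/6}\le1+C^\ell$, which implies the claim. ∎

The part of the sphere within distance $r$ of any point of $\mathbb R^3$ has area at most $4\pi r^2$. Therefore

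$$q_z^{\rm lay}=\frac\beta{4\pi}\big(1+\sqrt\beta\,|s_z-\hat s_z|\big)^{-3}$$

has integral at most one, and $-\log q_z^{\rm lay}=\log(4\pi T)+3Y_z$.

As a first application, use the uniform density on two layers and predict every other layer from the two just beneath it. Since $\log Z+\beta\min H\le\mathcal S$, inequality (2) and Lemma 2 give, after $L\to\infty$,

$$\psi(\beta)\le C\qquad(\beta\ge1). \tag{3}$$

**Prediction from a corner.** Let $y,z$ be two earlier neighbours of $x$. If $s_y$ and $s_z$ are independent, the map $s_x\mapsto(b_{xy},b_{xz})$ is at most two-to-one, with Jacobian $|\det(s_x,s_y,s_z)|$. Therefore

$$q_x^{\rm cor}=\frac{\beta}{2\pi^2}\,|\det(s_x,s_y,s_z)|\prod_{w=y,z}\frac1{1+\beta(b_{xw}-\langle b_{xw}\rangle)^2}$$

also has integral at most one.

### 3.3 Laplace's method in a cube

Fix a cube $B$. Given $J$ and the spins outside $B$, let $s^*$ be a measurably chosen minimizer of $H$ in $B$. Set

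$$Z_B=\int e^{-\beta(H(s_B)-H(s^*))}ds_B,\qquad X_B=\log Z_B+|B|\log(\beta/2\pi).$$

**Lemma 3.** *Consider a cooling sequence whose equilibrium laws converge to $\nu$.*

*(a) $A_B>0$ almost surely under $\nu$.*

*(b) The triple $(J,s,\sqrt\beta(s_B-s^*))$ converges in law to $(J,s,\xi)$. Here $(J,s)$ has law $\nu$ and, given $(J,s)$, $\xi$ is a centred Gaussian tangent vector with covariance $A_B^{-1}$.*

*(c) $\limsup\mathbb EX_B\le-\frac12\mathbb E_\nu\log\det A_B$.*

The proof is in Appendix A.1.

## 4. Results

### 4.1 Ground states are nowhere coplanar

A *corner* is a triple of spins $(s_x,s_{x-a_1},s_{x-a_2})$, where $a_1\perp a_2$ are unit lattice vectors. Below, "parallel" includes antiparallel.

**Theorem 1.** *Under every limit law $\nu$, almost surely every corner is linearly independent.*

We first show that one dependent corner would force all the spins into a plane, and then exclude this.

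**Step 1: two neighbours of a site.** *Almost surely, if two distinct neighbours $y,z$ of $x$ have parallel spins, then $s_x$ is parallel to them.*

Fix a sign, and let $u=b_{xy}\mp b_{xz}$ and $c=1-b_{xy}^2$. It suffices to prove $\nu(u=0,\ c>0)=0$.

Work at positive temperature. The vector field $V=s_x-b_{xy}s_y$ on the sphere of $s_y$ satisfies $V\cdot\nabla_yu=c$, $|V|\le1$ and $\operatorname{div}V=-2b_{xy}$. Integration by parts gives

$$\langle c\rangle=\big\langle(u-\langle u\rangle)(2b_{xy}-\beta V\cdot f_y)\big\rangle .$$

By Cauchy-Schwarz and Lemma 1,

$$\beta\,\big\langle(u-\langle u\rangle)^2\big\rangle\ge\frac{\langle c\rangle^2}{8+4D_y}.$$

The left side is the derivative of $\langle u\rangle$ along the line $(J_{xy}+\tau,\,J_{xz}\mp\tau)$. On each such line $\langle u\rangle$ is nondecreasing, and the conditional Gaussian density of $\tau$ is at most one. Hence

$$\mathbb P\big(|\langle u\rangle|\le\alpha,\ \langle c\rangle\ge\gamma,\ D_y\le K\big)\le\frac{2\alpha(8+4K)}{\gamma^2}.$$

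By Lemma 1, $u-\langle u\rangle$ and $c-\langle c\rangle$ tend to zero in probability. So the same bound holds under $\nu$ for the open event $\{|u|<\alpha/2,\ c>2\gamma,\ D_y<K\}$. Let $\alpha\to0$, and then $\gamma\to0$ and $K\to\infty$.

**Step 2: counting dimensions.** A *frame* is a triple $(a_1,a_2,a_3)$ of orthogonal unit lattice vectors. It orders the sites lexicographically by $(x\cdot a_1,x\cdot a_2,x\cdot a_3)$. The *back neighbours* of $x$ are the sites $x-a_i$. Define

$$r_x=\dim\operatorname{span}\{s_x,s_{x-a_1},s_{x-a_2},s_{x-a_3}\}-1 .$$

Among the earlier sites within graph distance two of $x$, look for spins that span $s_x$. Put $d_x=0$ if $s_x$ is parallel to one of them. Otherwise put $d_x=1$ if $s_x$ lies in the span of two of them, and $d_x=2$ if it does not. We claim that

$$r_x=d_x\quad\text{almost surely, for every site and every frame.} \tag{4}$$

First, $d_x\le r_x$. This is clear when $r_x$ is $0$ or $2$. If $r_x=1$ and $s_x$ is parallel to no back neighbour, Step 1 shows that the back neighbours are pairwise nonparallel. Two of them then span the plane that contains $s_x$.

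For the reverse inequality, take a cube $B$. Let $B^+$ be the set of sites within distance two of $B$, and let $E_B$ be the set of edges touching $B$. Prescribe the values $(r_x,d_x)_{x\in B}$. Let $\mathcal V$ be the set of pairs $(s_{B^+},J_{E_B})$ that realize these values and satisfy $f_x=0$ throughout $B$.

The set $\mathcal V$ is semialgebraic. We use two standard facts [18]. A projection does not increase dimension. If all its fibres have dimension at most $k$, it decreases dimension by at most $k$.

Choose the spins of $B^+\setminus B$ first, and then those of $B$ in order. This shows that the spin configurations occurring in $\mathcal V$ form a set of dimension at most $2|B^+\setminus B|+\sum_Bd_x$.

For fixed spins, the map $J\mapsto(f_x)_{x\in B}$ is linear, and its rank is at least $\sum_Br_x$. To see this, choose at each $x$ a set of $r_x$ back edges whose other spins have independent projections on $s_x^\perp$. Consider a nonzero $J$ supported on the chosen edges. At the last site $x$ with a nonzero back edge, we have $f_x\neq0$. So the map is injective on the chosen edges, and

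$$\dim\mathcal V\le|E_B|+2|B^+\setminus B|-\sum_{x\in B}(r_x-d_x).$$

When the right side is smaller than $|E_B|$, the projection of $\mathcal V$ on the couplings has Lebesgue measure zero. There are finitely many prescriptions, so almost surely $\sum_B(r_x-d_x)\le2|B^+\setminus B|$.

Take expectations, divide by $|B|$ and let $B$ grow. Translation invariance gives $\mathbb E_\nu(r_x-d_x)\le0$. Together with $d_x\le r_x$, this proves (4).

**Step 3: degeneracies spread.** Suppose $s_x$ is parallel to $s_{x-a}$ for a unit lattice vector $a$. Then $d_x=0$, hence $r_x=0$, in every frame containing $a$. So $s_x$ is parallel to its four neighbours in the directions orthogonal to $a$. Repeating the argument with one of these directions covers $x+a$ as well. By induction all spins are parallel.

Now suppose that no two adjacent spins are parallel, and that a corner $(s_x,s_{x-a_1},s_{x-a_2})$ is dependent. It spans a plane $\Pi$. By Step 1, $s_{x-a_1}$ and $s_{x-a_2}$ already span $\Pi$. Thus $d_x\le1$, hence $r_x\le1$, in both frames $(a_1,a_2,\pm a_3)$. This puts $s_{x\pm a_3}$ in $\Pi$. Repeating the argument with the new dependent corners puts all six neighbours of $x$ in $\Pi$.

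Let $y=x+a$ be any neighbour of $x$, and take a frame $(a,a',a'')$. The sites $x$ and $x+a'$ precede $y$, lie within distance two of it, and their spins span $\Pi$. Hence $r_y=d_y\le1$. So $y$ has a dependent corner, whose plane is $\operatorname{span}(s_x,s_y)=\Pi$. By induction all spins lie in $\Pi$.

**Step 4: no planar ground state.** Appendix A.2 constructs a finite pattern of couplings, of positive probability, on which a ground state cannot be coplanar. Almost surely some translate of this pattern occurs. This excludes both cases of Step 3 and proves Theorem 1. ∎

**Chirality.** It also follows that every local chirality $\det(s_{x-a},s_x,s_{x+a})$ is almost surely nonzero. Otherwise $r_{x+a}=d_{x+a}\le1$ in a frame beginning with $a$, which would give a dependent corner.

### 4.2 Equipartition

**Theorem 2.** *There is a finite constant $\sigma$ such that, as $T\to0$, $\psi_L(\beta)\to\sigma$ and*

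$$e_L(T)=e_0+T+o(T),\qquad \frac{[\mathcal S]}N=\log(2\pi T)+1+\sigma+o(1).$$

*Every limit law $\nu$ satisfies $\sigma_n(\nu)\le\sigma$ for all $n$, and $\sigma_n(\nu)\to\sigma$ as $n\to\infty$.*

**Lower bound.** Let $\nu$ be a ground-state law, and fix $n$ and $\epsilon>0$. Tile a large cube with free boundaries by cubes $B$ of side $n$. Draw $(J,s)$ from $\nu$. Independently in each $B$, draw a centred Gaussian tangent vector $\xi$ with covariance $T(A_B+\epsilon)^{-1}$. We use

$$s'_x=\frac{s_x+\xi_x}{|s_x+\xi_x|}$$

as a trial state in the Gibbs variational principle.

The map $\xi_x\mapsto s'_x$ is injective, with Jacobian $(1+|\xi_x|^2)^{-3/2}$. The mean entropy per spin of the trial state is therefore

$$\log(2\pi T)+1-\frac1{2n^3}\mathbb E_\nu\log\det(A_B+\epsilon)+O_\epsilon(T).$$

For the energy, use $s'_x=s_x+\xi_x-\frac12|\xi_x|^2s_x+O(|\xi_x|^3)$. Terms linear in $\xi$ have mean zero, and so do products $\xi_x\cdot\xi_y$ between different cubes. Each cube contributes

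$$\tfrac T2\operatorname{tr}A_B(A_B+\epsilon)^{-1}\le Tn^3$$

at second order. Up to a surface term, the mean energy per spin is thus at most $e_0+T+O_\epsilon(T^{3/2})$.

Let the large cube grow, then let $\beta\to\infty$, and finally let $\epsilon\downarrow0$ by monotone convergence. We obtain

$$\liminf_{\beta\to\infty}\psi(\beta)\ge\sigma_n(\nu)\qquad\text{for all }n. \tag{5}$$

By (3), the numbers $\sigma_n(\nu)$ are bounded.

**Upper bound.** Take a cooling sequence with limit law $\nu$, and fix $\ell\ge3$. Consider the cubes

$$B=\ell k+\{2,\dots,\ell-1\}^3,\qquad k\in\{0,\dots,\lfloor L/\ell\rfloor-1\}^3 .$$

Call their complement $W$, the *walls*. Then $|W|\le6N/\ell+C\ell L^2$.

Write the marginal density of the wall spins as $e^{-\beta F}/Z$, so that $\log Z=\mathcal S(s_W)-\beta\langle F\rangle$. Different cubes do not interact, hence $-\beta F\le-\beta\min H+\sum_B\log Z_B$. It follows that

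$$N\psi_L(\beta)\le[\mathcal S(s_W)]+|W|\log(\beta/2\pi)+\sum_B\mathbb EX_B . \tag{6}$$

We bound the entropy of the walls with (2), in lexicographic order of $(x_3,x_2,x_1)$. On sites having a coordinate below $2$ or at least $\ell\lfloor L/\ell\rfloor$, we use the uniform density. There are $O(\ell L^2)$ such sites, so they contribute $o(N)$ to (6).

Every other wall site $x$ can be predicted in two ways.

- It lies in a coordinate plane contained in $W$. In that plane it forms a corner with two earlier wall sites.
- It lies at most $\ell$ layers above two consecutive horizontal layers contained in $W$.

Take $q_x=\frac12(q_x^{\rm cor}+q_x^{\rm lay})$, and fix $\delta\in(0,1)$. If the determinant of the corner exceeds $\delta$ in absolute value, use $q_x\ge q_x^{\rm cor}/2$ and Lemma 1. Otherwise use $q_x\ge q_x^{\rm lay}/2$, Cauchy-Schwarz and Lemma 2. This gives

$$\mathbb E(-\log q_x)\le\log T+C+\log\frac1\delta+C\ell\,\mathbb P(|\det|\le\delta)^{1/2}.$$

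Let $P_\delta$ be the largest $\nu$-probability, over the orientations of a corner, that $|\det|\le\delta$. The term $\log T$ cancels against $\log\beta$ in (6). Using Lemma 3(c) for the cubes, we find along our sequence

$$\limsup\psi_L(\beta)\le\frac{C(1+\log(1/\delta))}{\ell}+C\sqrt{P_\delta}+\Big(1-\frac2\ell\Big)^3\sigma_{\ell-2}(\nu).$$

Let $\ell\to\infty$ and then $\delta\to0$. By Theorem 1, $P_\delta\to0$. Therefore

$$\limsup\psi_L(\beta)\le\liminf_{n\to\infty}\sigma_n(\nu). \tag{7}$$

**Convergence.** Recall that $|\psi_L-\psi|\le C\beta/L$. Choose a cooling sequence that realizes $\limsup_{\beta\to\infty}\psi$ and has a limit law. Then (5) and (7) show that $\psi$ has a finite limit $\sigma$. The same inequalities, applied to any limit law, give the statements about $\sigma_n(\nu)$.

Finally, $p_L$ is convex and $p_L'=-e_L$. For fixed $0<c<1$,

$$\frac{p_L(\beta)-p_L((1-c)\beta)}c\le-\beta e_L\le\frac{p_L((1+c)\beta)-p_L(\beta)}c .$$

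Add $\beta e_{0,L}$ to all three members. Since $\psi_L\to\sigma$, the outer members tend to $\log(1-c)/c$ and $-\log(1+c)/c$. Letting $c\to0$ gives $\beta(e_L-e_0)\to1$. The entropy follows from $[\mathcal S]/N=p_L+\beta e_L$. ∎

### 4.3 Soft directions of the Hessian

Let $B$ be a cube of side $n$, and let $\mathcal N_B(\epsilon)$ count the eigenvalues of $A_B$ that are at most $\epsilon<1$. When $A_B>0$,

$$\mathcal N_B(\epsilon)\log(1/\epsilon)\le-\log\det A_B+\operatorname{tr}A_B .$$

Theorem 2 therefore gives, for every limit law and uniformly in $n$,

$$\mathbb E_\nu\,\mathcal N_B(\epsilon)\le\frac{Cn^3}{\log(1/\epsilon)} . \tag{8}$$

The bound passes to the Hessian of the whole lattice at an equilibrium configuration. Separate the lattice into cubes of side $n$ by deleting $O(N/n)$ sites. By interlacing, this changes the eigenvalue count by $O(N/n)$. The count in each cube is a bounded upper semicontinuous function of $(J,s)$, so (8) applies in the limit.

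Letting $n\to\infty$, the mean fraction of eigenvalues at most $\epsilon$ has $\limsup$ at most $C/\log(1/\epsilon)$ as $T\to0$. In particular, the density of negative directions tends to zero.

### 4.4 Inherent structures and the anharmonic term

**Theorem 3.** *For either variant of (1), every $\lambda\ge0$ and every $t\ge2$,*

$$\limsup_{T\to0}\frac{e_L^{(t)}(T)-e_0}T\le\frac{C_\lambda}{\log t}. \tag{9}$$

*Consequently, as $T\to0$,*

$$e_L^{(IS)}(T)=e_0+o(T),\qquad e_L(T)-e_L^{(IS)}(T)-T=o(T).$$

The consequences follow from (9), Theorem 2 and $e_{0,L}\le e_L^{(IS)}\le e_L^{(t)}$. To prove (9), it suffices to consider a cooling sequence with a limit law $\nu$.

**Reduction to a linear problem.** Fix a cube $B$ of even side $n$. Let $\Delta_x\ge0$ be the energy released by the $t$ updates of site $x$. Invariance under translations that preserve the two sublattices gives

$$e_L-e_L^{(t)}=n^{-3}\sum_{x\in B}\mathbb E\Delta_x .$$

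Let $B'$ consist of the sites of $B$ at distance greater than $2t$ from its complement. Influence travels one lattice step per half-sweep. Hence, for $x\in B'$, $\Delta_x$ does not change if we freeze the spins outside $B$.

In the limit, $A=A_B$ is positive definite, so $\Lambda_x>0$. The update maps of the frozen system therefore fix $s^*$ and are smooth near it. To first order, (1) multiplies the deviation of $s_x$ from $\hat h_x$ by $-\rho_x$, where $\rho_x=\lambda_x/(1+\lambda_x)$. The linearized update is

$$\xi_x\ \longleftarrow\ \xi_x-(1+\rho_x)\frac{g_x}{\Lambda_x},\qquad g_x=(A\xi)_x .$$

It changes $(A\xi)_x$ to $-\rho_xg_x$. It lowers $\frac12\xi\cdot A\xi$ by $w_x|g_x|^2$, where for both variants

$$w_x=\frac{1-\rho_x^2}{2\Lambda_x}\ge\frac1{2(1+\lambda)(1+\Lambda_x)} . \tag{10}$$

Let $\tilde\Delta_x$ be the energy released at $x$ by $t$ linear sweeps of $B$, started from the Gaussian vector of Lemma 3(b). That lemma shows that $\beta\Delta_x$ converges in law to $\tilde\Delta_x$ for $x\in B'$. By Fatou's lemma,

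$$\liminf\beta(e_L-e_L^{(t)})\ge n^{-3}\sum_{x\in B'}\mathbb E_\nu\tilde\Delta_x . \tag{11}$$

**The linear problem.** An overline denotes the Gaussian average at fixed $(J,s)$. The initial mean energy is $n^3$.

Each update is a contraction for the norm $(\xi\cdot A\xi)^{1/2}$. The covariance of $\xi$ therefore remains at most $A^{-1}$ at every stage. This has three consequences:

- each eigenmode of $A$ carries mean energy at most $1/2$;
- $\overline{|g_x|^2}\le2\Lambda_x$;
- each update releases mean energy at most $1$.

One of the $t$ sweeps releases mean energy at most $n^3/t$. Let $\zeta$ be the state halfway through that sweep, and let $g_x$ be the values used in it. Then $(A\zeta)_x=-\rho_xg_x$ on even sites, and $(A\zeta)_x=g_x$ on odd sites.

Use (10) where $\Lambda_x\le\sqrt t$. Elsewhere use $\overline{|g_x|^2}\le2\Lambda_x\le2D_x^2/\sqrt t$. This yields

$$\overline{|A\zeta|^2}\le2(1+\lambda)(1+\sqrt t)\frac{n^3}t+\frac2{\sqrt t}\sum_{x\in B}D_x^2 .$$

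Separating the eigenvalues of $A$ at $\epsilon$, we also have

$$\tfrac12\overline{\zeta\cdot A\zeta}\le\tfrac12\mathcal N_B(\epsilon)+\frac{\overline{|A\zeta|^2}}{2\epsilon}.$$

Choose $\epsilon=t^{-1/4}$, average over $\nu$, and apply (8). The mean energy of $\zeta$, and hence that left after $t$ sweeps, is at most $C_\lambda n^3/\log t$.

The sites of $B\setminus B'$ release mean energy at most $t|B\setminus B'|\le Ct^2n^2$. The right side of (11) is thus at least

$$1-\frac{C_\lambda}{\log t}-\frac{Ct^2}{n}.$$

Let $n\to\infty$. Since $\beta(e_L-e_0)\to1$ by Theorem 2, this proves (9). ∎

## Conclusions

In the three-dimensional Gaussian Heisenberg spin glass, the decomposition of the energy measured in [2] is asymptotically exact. The coefficient of $T$ has its equipartition value, and the anharmonic term is negligible in comparison. The inherent structures lie within $o(T)$ of the ground-state energy, whichever relaxation parameter is used. The proof does not require uniqueness of the ground state, nor any information on the existence of a spin glass phase.

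The results have definite limits. They give no rate for the $o(T)$ terms, so they do not derive the numerical value 12% at the temperatures simulated in [2]. Theorem 3 is proved for checkerboard sweeps. The mode-coupling fit of the relaxation times in [2] is a separate question, which these theorems do not decide.

## Appendix

### A.1 Proof of Lemma 3

Let $\mu$ be the conditional law of $s_B$ given $J$ and the spins outside $B$. Predict the spins of $B$ from the two layers just beneath it, and put

$$M=\int\sum_{z\in B}Y_z\,d\mu .$$

Lemma 2 gives $\mathbb EM^2\le C_B$. The density of $\mu$ is at most $1/Z_B$, so $\log Z_B\le\mathcal S(\mu)$. Applying (2) with $q^{\rm lay}$ gives

$$X_B\le|B|\log2+3M .$$

Thus the positive parts of $X_B$ are uniformly integrable. Moreover, by Markov's inequality there is a centre $v$, namely $\hat s_B$, such that

$$\mu\big(|s_B-v|>R\sqrt T\big)\le\frac M{\log(1+R)}\qquad\text{for all }R>0. \tag{12}$$

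The variables $(J,s_{B^c},s^*,M)$ are tight. By Skorokhod's theorem, any subsequence has a further subsequence along which we may assume that they converge almost surely. Fix such a realization. The constants in the next two paragraphs may depend on it.

Choose $R$ so that the right side of (12) is at most $1/2$. The integrand defining $Z_B$ is at most one, so $Z_B\le CT^{|B|}$. On the other hand, $H(s_B)-H(s^*)\le C|s_B-s^*|^2$. Hence $\mu(|s_B-s^*|\le\sqrt T)$ is bounded away from zero. Comparison with (12) gives $|v-s^*|=O(\sqrt T)$. Therefore $\xi=\sqrt\beta(s_B-s^*)$ is tight under $\mu$.

Let $A$ be the Hessian at the limiting couplings and spins. Taylor's formula gives $\beta(H(s_B)-H(s^*))\to\frac12\xi\cdot A\xi$, uniformly for bounded $\xi$. Thus, for every $R$,

$$\beta^{|B|}Z_B\;\mu(|\xi|\le R)\longrightarrow\int_{|\xi|\le R}e^{-\xi\cdot A\xi/2}\,d\xi ,$$

where the integral is over the tangent space. The left side is bounded uniformly in $R$, which forces $A>0$. Tightness now shows that $X_B\to-\frac12\log\det A$, and that $\xi$ converges in law to the Gaussian with covariance $A^{-1}$.

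In particular $s_B-s^*\to0$ in probability, so the limit of $(J,s_{B^c},s^*)$ has law $\nu$. This proves (a) and (b). Part (c) follows from Fatou's lemma and the uniform integrability of the positive parts. ∎

### A.2 A cluster that cannot be coplanar

For six unit vectors $v_1,v_2,v_3,v_{12},v_{13},v_{23}$, consider

$$G=\sum_{i<j}\big|\sqrt2\,v_{ij}-v_i-v_j\big|^2 .$$

Up to an additive constant, this is a Heisenberg Hamiltonian with couplings $2\sqrt2$ and $-2$. Its minimum is zero, and $G=0$ forces $v_1,v_2,v_3$ to be mutually orthogonal. By compactness, its minimum over coplanar configurations is some $G_0>0$.

To place this cluster on the lattice, take the six disjoint trees

$$U_i=\{(k,i,0),\ (i,k,1):1\le k\le6\},\qquad i=1,\dots,6 .$$

Any two of them are joined by an edge, for instance the one from $(j,i,0)$ to $(j,i,1)$. Assign one tree to each of the six vectors. Put coupling $K$ on the edges inside the trees, and put each coupling of $G$ on one edge joining the corresponding trees. Set all other couplings touching the trees to zero.

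Subtract the constant that makes the energy equal to $G$ on configurations that are constant on each tree. The unrestricted minimum is then at most zero. By compactness, the minimum over coplanar configurations tends to $G_0$ as $K\to\infty$. Fix $K$ so that it exceeds $G_0/2$.

A positive gap survives every sufficiently small change of the finitely many couplings touching the trees, uniformly in the outside spins. We obtain an open set of couplings, of positive Gaussian probability, on which any coplanar configuration can be improved by changing only the spins of the trees. ∎

## References

1. F. H. Stillinger and T. A. Weber, Phys. Rev. A **25**, 978 (1982).
2. M. Baity-Jesi, *Energy landscape in three-dimensional Heisenberg spin glasses*, arXiv:1503.08409.
3. L. R. Walker and R. E. Walstedt, Phys. Rev. Lett. **38**, 514 (1977).
4. M. Baity-Jesi and G. Parisi, *Inherent structures in m-component spin glasses*, arXiv:1410.2163.
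5. M. Baity-Jesi, V. Martín-Mayor, G. Parisi and S. Perez-Gaviro, Phys. Rev. Lett. **115**, 267205 (2015).
6. S. Franz et al., *Soft modes in vector spin glass models on sparse random graphs*, arXiv:2409.10312.
7. J. T. Chalker, P. C. W. Holdsworth and E. F. Shender, Phys. Rev. Lett. **68**, 855 (1992).
8. R. Moessner and J. T. Chalker, *Low-temperature properties of classical, geometrically frustrated antiferromagnets*, arXiv:cond-mat/9807384.
9. A. Andreanov, J. T. Chalker, T. E. Saunders and D. Sherrington, *Spin glass transition in geometrically frustrated antiferromagnets with weak disorder*, arXiv:0909.5069.
10. T. Bilitewski, M. E. Zhitomirsky and R. Moessner, *Jammed spin liquid in the bond-disordered kagome Heisenberg antiferromagnet*, arXiv:1706.04004.
11. J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb and T. Spencer, Commun. Math. Phys. **78**, 545 (1981).
12. A. Giuliani and S. Ott, *Low temperature asymptotic expansion for classical O(N) vector models*, arXiv:2302.07299.
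13. C. Garban and N. de Montgolfier, *Regularity theory for lattice based harmonic maps and low temperature Gibbs measures of the spin-O(N) model*, arXiv:2610.16833.
14. P. Contucci and C. Giardinà, *Perspectives on Spin Glasses* (Cambridge University Press, 2013).
15. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
16. W. Craig and B. Simon, Commun. Math. Phys. **90**, 207 (1983).
17. M. Eisenberg-Nagy, M. Laurent and A. Varvitsiotis, *Forbidden minor characterizations for low-rank optimal solutions to semidefinite programs over the elliptope*, arXiv:1205.2040.
18. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Sections 2.8 and 9.3.
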